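\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fd}{\operatorname{findim}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\SG}{\mathfrak{S}_G(\mathscr{S})}
\newcommand{\SMod}{\mathscr{S}\mbox{\rm -Mod}}
\newcommand{\Rproj}{R\mbox{\rm -proj}}
\newcommand{\Rmod}{R\mbox{\rm -mod}}

\begin{document}

\begin{center}
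{\Large\bf Bounded $t$-structures and completions of triangulated categories:\\[3pt]
a proof by the Yoneda lemma}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Biswas, Chen, Manali Rahul, Parker and Zheng proved that an essentially small triangulated category
with a bounded $t$-structure coincides with its completion at an object, provided that its opposite
category has finite finitistic dimension at that object. Under the same finiteness hypothesis, they
showed that any two bounded $t$-structures on a category lying between the given one and its
completion are equivalent.

We give a one-page proof of both statements, starting from the definitions. No $t$-structure is
lifted to the completion. Instead, a single term of a Cauchy sequence is truncated, and the Yoneda
lemma identifies the result with the colimit of the sequence. The argument also shows that, among the
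intermediate categories, only the completion itself can have a bounded $t$-structure.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A bounded $t$-structure \cite{BBD} allows every object of a triangulated category to be built in
finitely many steps from an abelian subcategory. Its existence is a strong constraint. Antieau,
Gepner and Heller \cite{AGH} showed that negative $K$-theory can obstruct it, and conjectured that
singularities always obstruct it for perfect complexes on a finite-dimensional noetherian scheme.
After Smith \cite{Smith} had treated affine schemes, Neeman established the conjecture in a version
with supports.

\begin{Theo}{\rm\cite[Theorem 0.1]{N24}}\label{Neeman}
For a closed subset $Z$ of a finite-dimensional noetherian scheme $X$, the category
$\sD^{\rm perf}_Z(X)$ of perfect complexes supported on $Z$ admits a bounded $t$-structure exactly
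when $X$ is regular at every point of $Z$.
\end{Theo}

Biswas, Chen, Manali Rahul, Parker and Zheng \cite{BCMPZ} found the categorical statement behind
this theorem. In it, Neeman's completion of a triangulated category takes the place of
$\sD^b_{{\rm coh},Z}(X)$, and a finitistic dimension takes the place of the dimension of $X$. The
purpose of this paper is to give a short and elementary proof of their theorem in its full generality.

\subsection{The main results}

Let $\sS$ be an essentially small triangulated category and $G$ an object of $\sS$. For
$n\in\mathbb{Z}$, let $\sM_n$ be the smallest subcategory of $\sS$ that contains $G[i]$ for all
$i\geqslant n$ and is closed under extensions and direct summands. (In \cite{BCMPZ} it is written
$\langle G\rangle^{(-\infty,-n]}$.) The completion of $\sS$ with respect to the $\sM_n$ is denoted by
$\SG$; it is recalled in Section \ref{completions}.

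Only the finitistic dimension of the opposite category $\sS\opp$ is needed. Since the shift of
$\sS\opp$ is $[-1]$, the definition in \cite[Definition 1.3]{BCMPZ} takes the following form inside
$\sS$.

\begin{Def}\label{findim}
The \emph{finitistic dimension} $\fd(\sS\opp,G\opp)$ is the infimum of the integers $d\geqslant 0$
such that, for every $P\in\sS$,
\begin{equation}\label{F}
\Hom(P,G[-i])=0\ \text{ for all } i\geqslant 1\quad\Longrightarrow\quad P\in\sM_{-d}.
\end{equation}
\end{Def}

The theorem to be proved is the following.

\begin{Theo}{\rm\cite[Theorem 1.5]{BCMPZ}}\label{Main}
Assume that $\fd(\sS\opp,G\opp)<\infty$.

$(a)$ If there is a bounded $t$-structure on $\sS$, then $\sS=\SG$.

$(b)$ Let $\sX$ be a full triangulated subcategory of $\SG$ containing $\sS$. Then any two bounded
$t$-structures on $\sX$ are equivalent. This applies in particular to $\sX=\SG$ whenever
$\sS\subseteq\SG$.
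\end{Theo}

We read off both parts from one estimate on the coaisle. For $n\in\mathbb{Z}$, put
$$\sV_n:=\{Y\in\SG\mid \Hom(G[i],Y)=0\ \text{ for all } i\geqslant n\}.$$
These subcategories do not depend on any $t$-structure.

\begin{Theo}\label{Estimate}
Assume that $d:=\fd(\sS\opp,G\opp)<\infty$. Let $\sX$ be either $\sS$ or a full triangulated
subcategory of $\SG$ containing $\sS$. Let $(\sX^{\leqslant 0},\sX^{\geqslant 0})$ be a bounded
$t$-structure on $\sX$, and choose $c\geqslant 0$ with
$G\in\sX^{\geqslant -c}\cap\sX^{\leqslant c}$. Then
$$\sV_{-c-d}\ \subseteq\ \sX^{\geqslant 1}\ \subseteq\ \sV_c\,,\qquad\text{and}\qquad \sX=\SG.$$
\end{Theo}

Thus part $(a)$ of Theorem \ref{Main} holds for every intermediate category, and the categories in
part $(b)$ other than $\SG$ have no bounded $t$-structure at all.

The proof of Theorem \ref{Main}$(a)$ in \cite{BCMPZ} rests on a theorem that lifts $t$-structures to
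the completion \cite[Theorem 3.5]{BCMPZ}. There one truncates a whole Cauchy sequence, shows by the
$3\times 3$ lemma that the two resulting sequences are Cauchy, and passes to a triangle in the
completion. The lifted $t$-structure is used to compute the completion at the metric of an aisle
\cite[Corollary 3.6]{BCMPZ}, and this metric is then compared with $\{\sM_n\}$. Cummings and Gratz
\cite[Theorem 1.1]{CG} have another proof of that computation, which also truncates whole sequences.
Part $(b)$ is proved in \cite{BCMPZ} separately: the aisles are restricted to $\sS$, compared there,
and recovered by completing.

Our strategy is to work with the right orthogonal of $\sX^{\leqslant 0}$ in $\SG$. For maps into
this subcategory, an object $F$ of the completion cannot be distinguished from one sufficiently late
term $P$ of its Cauchy sequence, and $P$ cannot be distinguished from its truncation. If $F$ lies in
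the subcategory, it is therefore isomorphic to that truncation. The lifting theorem, aisle metrics
and sequences of triangles all drop out, and no result of \cite{BCMPZ} or \cite{CG} is used in
proving Theorems \ref{Main} and \ref{Estimate}.

Several ingredients come from earlier work. The idea of recognizing a bounded complex as a
truncation of a perfect approximation is Neeman's \cite[Section 6]{N24}; he carries it out with a
$t$-structure on the unbounded derived category. The stabilization in Lemma \ref{Approx} is standard
in the theory of completions, and occurs for instance in the proof of \cite[Lemma 3.9(1)]{BCMPZ}. We
apply the finitistic dimension in the same way as \cite[Lemma 3.9(2),(3)]{BCMPZ}. Finally, Chen, Chen
and Zhang \cite{CCZ} have proved an analogue of the equality $\sX=\SG$ for categories between the
strongly bounded and the bounded objects of a weakly approximable category, again by lifting
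$t$-structures.

\subsection{Consequences}

Let $\sT$ be a triangulated category with coproducts and a compact generator $G$, and let $\sT^c$ be
its subcategory of compact objects. By \cite[Theorem A.1]{AJS}, there is a $t$-structure on $\sT$
whose coaisle $\sT^{\geqslant 1}$ consists of the objects $Y$ with $\Hom(G[i],Y)=0$ for all
$i\geqslant 0$. Following Neeman, let $\sT^b_c$ consist of the objects $F$ that are bounded for this
$t$-structure and admit, for every $n$, a triangle $P\to F\to C\to P[1]$ with $P\in\sT^c$ and
$C\in\sT^{\leqslant -n}$.

Our argument runs directly in $\sT$, so there is no need to identify $\sT^b_c$ with a completion.
This removes the hypothesis that $\Hom(G,G[i])=0$ for $i\gg 0$ from \cite[Corollary 1.7]{BCMPZ}.

\begin{Koro}\label{Compact}
Assume that $\fd((\sT^c)\opp,G\opp)<\infty$. Let $\sX$ be either $\sT^c$ or a full triangulated
subcategory of $\sT$ with $\sT^c\subseteq\sX\subseteq\sT^b_c$. If $\sX$ has a bounded $t$-structure,
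then $\sX=\sT^b_c$, and any two bounded $t$-structures on $\sX$ are equivalent.
\end{Koro}

For a ring $R$, write $\Rproj$ and $\Rmod$ for the categories of finitely generated projective and
of finitely presented left modules, and $\fd(R)$ for the small finitistic dimension. The second part
of the next corollary extends Theorem \ref{Neeman} to intermediate categories.

\begin{Koro}\label{Examples}
$(1)$ Let $R$ be a left coherent ring with $\fd(R\opp)<\infty$. A full triangulated subcategory of
$\sD^b(\Rmod)$ containing $\sK^b(\Rproj)$ has a bounded $t$-structure if and only if it is all of
$\sD^b(\Rmod)$.

$(2)$ Let $Z$ be a closed subset of a finite-dimensional noetherian scheme $X$. A full triangulated
subcategory of $\sD^b_{{\rm coh},Z}(X)$ containing $\sD^{\rm perf}_Z(X)$ has a bounded $t$-structure
if and only if it is all of $\sD^b_{{\rm coh},Z}(X)$.
\end{Koro}

\subsection{Outline of the paper}

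Section \ref{prelim} contains the definitions and their immediate consequences. Theorems
\ref{Estimate} and \ref{Main} are proved in Section \ref{proofs}, and the two corollaries in Section
\ref{consequences}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and $t$-structures}

Subcategories are full and closed under isomorphisms. A contravariant additive functor from a
triangulated category to abelian groups is \emph{cohomological} if it takes triangles to long exact
sequences.

A \emph{$t$-structure} on a triangulated category $\sX$ is a pair of subcategories
$(\sX^{\leqslant 0},\sX^{\geqslant 0})$ with the following properties, where
$\sX^{\leqslant n}:=\sX^{\leqslant 0}[-n]$ and $\sX^{\geqslant n}:=\sX^{\geqslant 0}[-n]$:

(T1) $\sX^{\leqslant -1}\subseteq\sX^{\leqslant 0}$ and $\sX^{\geqslant 1}\subseteq\sX^{\geqslant 0}$;

(T2) $\Hom(\sX^{\leqslant 0},\sX^{\geqslant 1})=0$;

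(T3) every $P\in\sX$ lies in a triangle $A\to P\to B\to A[1]$ with $A\in\sX^{\leqslant 0}$ and
$B\in\sX^{\geqslant 1}$.

\noindent
The axioms imply that $\sX^{\leqslant n}$ is the left orthogonal of $\sX^{\geqslant n+1}$ in $\sX$.
The $t$-structure is \emph{bounded} if each object belongs to
$\sX^{\geqslant -c}\cap\sX^{\leqslant c}$ for some $c\geqslant 0$. Two $t$-structures are
\emph{equivalent} if their aisles satisfy
$\sX_1^{\leqslant -m}\subseteq\sX_2^{\leqslant 0}\subseteq\sX_1^{\leqslant m}$ for some $m\geqslant 0$.

\subsection{Completions}\label{completions}

Let $\SMod$ be the category of contravariant additive functors from $\sS$ to abelian groups. We regard
$\sS$ as a subcategory of $\SMod$ through the Yoneda embedding, so that $\Hom(P,Y)=Y(P)$ for $P\in\sS$
and $Y\in\SMod$. The shift extends to $\SMod$ by $(Y[1])(P):=Y(P[-1])$. Note that
$\sM_n[1]=\sM_{n+1}\subseteq\sM_n$.

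A sequence $P_0\to P_1\to P_2\to\cdots$ in $\sS$ is \emph{Cauchy} if, for each $n$, the cone of
$P_j\to P_{j+1}$ lies in $\sM_n$ for all large $j$. The \emph{completion} $\SG$ consists of those
$Y\in\SMod$ that are colimits of Cauchy sequences and satisfy $\Hom(\sM_n,Y)=0$ for some $n$; see
\cite{N20} and \cite[Definition 1.4]{BCMPZ}. It is closed under shifts in both directions.

By \cite[Theorem 15]{N20}, $\SG$ is triangulated, its triangles being the colimits of Cauchy sequences
of triangles in $\sS$. This gives the term ``triangulated subcategory of $\SG$'' its meaning. We shall
not need the description of the triangles.

\begin{Lem}\label{Basic}
$(1)$ For $Y\in\SG$, the functor $\Hom(-,Y)$ is cohomological on $\sS$.

$(2)$ We have $\Hom(\sM_n,\sV_n)=0$ and $\sV_n\subseteq\sV_{n+1}=\sV_n[1]$ for all $n$, and
$\SG=\bigcup_n\sV_n$.

$(3)$ If $\sS$ has a bounded $t$-structure, then $\sS\subseteq\SG$.
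\end{Lem}

\begin{proof}
$(1)$ Representable functors are cohomological, and sequential colimits of abelian groups are exact.

$(2)$ By $(1)$, the objects $P\in\sS$ with $\Hom(P,Y)=0$ are closed under extensions and direct
summands. This gives the first claim. The others are immediate from the definitions.

$(3)$ Let $P\in\sS$. Boundedness and (T2) give an $n$ with $\Hom(G[i],P)=0$ for all $i\geqslant n$,
so $\Hom(\sM_n,P)=0$ as in $(2)$. Moreover, $P$ is the colimit of a constant sequence.
\end{proof}

\section{Bounded $t$-structures and completions}\label{proofs}

\subsection{Replacing a Cauchy sequence by one term}

Cauchy sequences enter the argument only through the next lemma.

\begin{Lem}\label{Approx}
For $F\in\SG$ and $n\in\mathbb{Z}$, there is an object $P\in\sS$ such that the functors $\Hom(F,-)$
and $\Hom(P,-)$ are isomorphic on $\sV_n$.
\end{Lem}

\begin{proof}
Write $F$ as the colimit of a Cauchy sequence $P_0\to P_1\to\cdots$. After dropping finitely many
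terms, the cone $C_j$ of $P_j\to P_{j+1}$ lies in $\sM_{n+1}$ for every $j$. Then $C_j$ and $C_j[-1]$
lie in $\sM_n$. For $Y\in\sV_n$, Lemma \ref{Basic}(1),(2) shows that every map
$\Hom(P_{j+1},Y)\to\Hom(P_j,Y)$ is bijective. Hence the natural map
$\Hom(F,Y)=\varprojlim_j\Hom(P_j,Y)\to\Hom(P_0,Y)$ is bijective, and we take $P:=P_0$.
\end{proof}

\subsection{Proofs of the main results}\label{mainproofs}

\begin{proof}[\bf Proof of Theorem \ref{Estimate}]
In both cases $\sS\subseteq\sX\subseteq\SG$, by Lemma \ref{Basic}(3) or by assumption. For $Y\in\SG$,
the functor $\Hom(-,Y)$ is cohomological on $\sX$, by Lemma \ref{Basic}(1) or because $\sX$ is a
triangulated subcategory of $\SG$. Put
$$\sY:=\{Y\in\SG\mid\Hom(\sX^{\leqslant 0},Y)=0\}.$$
By (T2), and because $G[i]\in\sX^{\leqslant 0}$ for $i\geqslant c$, we have
\begin{equation}\label{easy}
\sX^{\geqslant 1}\subseteq\sY\subseteq\sV_c .
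\end{equation}

\emph{Step 1: $\sY\subseteq\sX^{\geqslant 1}$.} Let $F\in\sY$, and let $P\in\sS$ be given by Lemma
\ref{Approx} for $F$ and $n=c$. Take a triangle $A\to P\to B\to A[1]$ in $\sX$ as in (T3). Both $A$
and $A[1]$ lie in $\sX^{\leqslant 0}$, so they have no nonzero maps to $\sY$. Together with
\eqref{easy}, this gives isomorphisms
$$\Hom(B,Y)\simeq\Hom(P,Y)\simeq\Hom(F,Y),$$
natural in $Y\in\sY$. Both $B$ and $F$ are objects of $\sY$. The Yoneda lemma for the category $\sY$
yields $F\simeq B\in\sX^{\geqslant 1}$.

\smallskip
\emph{Step 2: $\sV_{-c-d}\subseteq\sY$.} Let $E\in\sX^{\leqslant 0}$, and let $Q\in\sS$ be given by
Lemma \ref{Approx} for $E$ and $n=c$. For $i\geqslant 1$ we have
$G[-c-i]\in\sX^{\geqslant 1}\subseteq\sV_c$, and therefore
$$\Hom(Q[c],G[-i])\simeq\Hom(Q,G[-c-i])\simeq\Hom(E,G[-c-i])=0.$$
By \eqref{F}, $Q[c]\in\sM_{-d}$, that is, $Q\in\sM_{-c-d}$. For every
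$Y\in\sV_{-c-d}\subseteq\sV_c$, Lemma \ref{Basic}(2) now gives $\Hom(E,Y)\simeq\Hom(Q,Y)=0$.

\smallskip
The two steps and \eqref{easy} prove $\sV_{-c-d}\subseteq\sX^{\geqslant 1}\subseteq\sV_c$. By Lemma
\ref{Basic}(2), every object of $\SG$ has a shift in $\sV_{-c-d}$, hence in $\sX$. Thus $\sX=\SG$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main}]
Part $(a)$ is the case $\sX=\sS$ of Theorem \ref{Estimate}. For $(b)$, let
$(\sX_k^{\leqslant 0},\sX_k^{\geqslant 0})$, $k=1,2$, be bounded $t$-structures on $\sX$. Choose one
$c$ that serves for both, and put $m:=2c+d$. By Theorem \ref{Estimate},
$$\sX_1^{\geqslant 1}\subseteq\sV_c=\sV_{-c-d}[m]\subseteq\sX_2^{\geqslant 1-m}.$$
Taking left orthogonals in $\sX$ gives $\sX_2^{\leqslant -m}\subseteq\sX_1^{\leqslant 0}$. The same
holds with the indices exchanged, so
$\sX_1^{\leqslant -m}\subseteq\sX_2^{\leqslant 0}\subseteq\sX_1^{\leqslant m}$.
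\end{proof}

\begin{Rem}
The finitistic dimension is used only in Step 2. The term $d$ in the bound $m=2c+d$ cannot be
lowered. Indeed, let $R$ be a regular local ring of dimension $d$ with residue field $\kappa$, and
take $\sS=\sD^b(\Rmod)$ and $G=R$, so that $\fd(\sS\opp,G\opp)=d$. The standard $t$-structure and its
image under the duality $\mathbf{R}\!\Hom_R(-,R)$ both have $R$ in the heart, so $c=0$. The first
heart contains $\kappa$ and the second contains $\kappa[-d]$, which forces $m\geqslant d$.
\end{Rem}

\section{Proofs of the consequences}\label{consequences}

\begin{proof}[\bf Proof of Corollary \ref{Compact}]
Section \ref{mainproofs} uses only three facts about $\SG$: Lemma \ref{Basic}, Lemma \ref{Approx},
and the exactness of the functors $\Hom(-,Y)$ on triangles of $\sX$. Put $\sS:=\sT^c$. It suffices to
check these facts with $\sT^b_c$ in place of $\SG$, in which case
$\sV_n=\sT^b_c\cap\sT^{\geqslant 1-n}$.

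The exactness and Lemma \ref{Basic}(1) hold because $\sT$ is triangulated. Lemma \ref{Basic}(2)
follows as before, since $\sT^b_c$ is closed under shifts and its objects are bounded below.

For Lemma \ref{Basic}(3), suppose that $\sT^c$ has a bounded $t$-structure and let $P\in\sT^c$. Then
$\Hom(G[i],P)=0$ for $i\gg 0$, so $P$ is bounded below in $\sT$. It is also bounded above, because
$\sT^c$ is the thick subcategory generated by $G\in\sT^{\leqslant 0}$ \cite[Lemma 2.2]{N92}. Hence
$P\in\sT^b_c$.

For Lemma \ref{Approx}, let $F\in\sT^b_c$ and choose a triangle $P\to F\to C\to P[1]$ with
$P\in\sT^c$ and $C\in\sT^{\leqslant -n-1}$. Both $C$ and $C[-1]$ lie in $\sT^{\leqslant -n}$, so
$\Hom(F,Y)\to\Hom(P,Y)$ is bijective for all $Y\in\sT^{\geqslant 1-n}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Examples}]
The categories $\sD^b(\Rmod)$ and $\sD^b_{{\rm coh},Z}(X)$ have their standard bounded
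$t$-structures. The converse implications follow from Corollary \ref{Compact} and the following known
computations.

$(1)$ For $\sT=\sD(R)$ and $G=R$, we have $\sT^c=\sK^b(\Rproj)$ and $\sT^b_c=\sD^b(\Rmod)$
\cite[Example 2.20]{BCMPZ}. The duality $\Hom_R(-,R)$ and \cite[Lemma 4.1(5)]{BCMPZ} give
$\fd((\sT^c)\opp,G\opp)=\fd(R\opp)$.

$(2)$ The category $\sT=\sD_{{\rm qc},Z}(X)$ has a compact generator $G$, with
$\sT^c=\sD^{\rm perf}_Z(X)$ and $\sT^b_c=\sD^b_{{\rm coh},Z}(X)$ \cite[Theorems 3.2 and 5.1]{N24}.
The dimension $\fd((\sT^c)\opp,G\opp)$ is finite by
\cite[Proposition 4.13 and Corollary 4.2]{BCMPZ}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and M. J. Souto Salorio, Construction of
$t$-structures and equivalences of derived categories, \emph{Trans. Amer. Math. Soc.} \textbf{355}
(2003), 2523--2543.

\bibitem{AGH} B. Antieau, D. Gepner and J. Heller, $K$-theoretic obstructions to bounded
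$t$-structures, \emph{Invent. Math.} \textbf{216} (2019), 241--300.

\bibitem{BBD} A. A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque}
\textbf{100} (1982), 5--171.

\bibitem{BCMPZ} R. Biswas, H. X. Chen, K. Manali Rahul, C. J. Parker and J. H. Zheng, Bounded
$t$-structures, finitistic dimensions, and singularity categories of triangulated categories,
arXiv:2401.00130.

\bibitem{CCZ} H. X. Chen, X. H. Chen and J. B. Zhang, Bounded $t$-structures on the category of
strongly bounded objects, arXiv:2608.29031.

\bibitem{CG} C. Cummings and S. Gratz, Metric completions of discrete cluster categories,
arXiv:2407.17369.

\bibitem{N92} A. Neeman, The connection between the $K$-theory localization theorem of Thomason,
Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole
Norm. Sup. (4)} \textbf{25} (1992), 547--566.

\bibitem{N20} A. Neeman, Metrics on triangulated categories, \emph{J. Pure Appl. Algebra}
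\textbf{224} (2020), 106206.

\bibitem{N24} A. Neeman, Bounded $t$-structures on the category of perfect complexes, \emph{Acta
Math.} \textbf{233} (2024), 239--284; arXiv:2202.08861.

\bibitem{Smith} H. Smith, Bounded $t$-structures on the category of perfect complexes over a
Noetherian ring of finite Krull dimension, \emph{Adv. Math.} \textbf{399} (2022), 108241.

\end{thebibliography}
}

\end{document}
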